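\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[authoryear]{natbib}

\newcommand{\esp}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\1}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence to infinitely divisible laws in the space $D$}
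\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the row sums of an infinitesimal
array of independent c\`adl\`ag processes to converge in Skorohod's $J_1$
topology. The three usual characteristics must converge, up to a deterministic
change of time, and the number of oscillations of the sums must be bounded in
probability. The limit may have a Gaussian part and fixed jumps. For i.i.d.\
summands, this turns the stable limit theorem of Roueff and Soulier into a
characterization, valid for every index in $(0,2)$. An optimal integral test
tells when the condition on the oscillations can be omitted. We give applications
to stable processes, martingales and processes of finite $p$-variation.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

This paper determines when sums of small independent c\`adl\`ag processes
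converge weakly. We begin with the framework. Let $\D$ be the space of real
c\`adl\`ag functions on $I=[0,1]$, with the $J_1$ topology. Write
$\norm x=\sup_I|x|$ and $\Delta x(t)=x(t)-x(t-)$, with $\Delta x(0)=0$. Let
$\Lambda$ be the set of increasing homeomorphisms of $I$. A process $Z$ has a
fixed jump at $t$ if $\pr(\Delta Z(t)\ne0)>0$. For Borel measures on
$\D\setminus\{0\}$ which are finite on the sets $\{\norm x>\epsilon\}$,
$\epsilon>0$, we write $\mu_n\to\mu$ if $\int\varphi\,\rmd\mu_n\to\int\varphi\,\rmd\mu$
for every bounded continuous $\varphi$ that vanishes when $\norm x$ is small; see
\citet{HL}. A random element $X$ is regularly varying, with index $\alpha$ and
spectral measure $\nu$, if
\begin{equation}\label{eq:rv}
 n\,\pr(X/a_n\in\cdot)\to\mu_\alpha
\end{equation}
for some sequence $a_n$, where $\nu$ is a probability measure on
$\{\norm w=1\}$ and $\mu_\alpha$ is the image of
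$\alpha r^{-\alpha-1}\rmd r\,\nu(\rmd w)$ under $(r,w)\mapsto rw$.

Throughout, $\{X_{i,n},\,1\le i\le m_n\}$ is an \emph{infinitesimal array}: the
elements of each row are independent random elements of $\D$, and
$\max_i\pr(\norm{X_{i,n}}>\epsilon)\to0$ for all $\epsilon>0$. We set
\[
 S_n=\sum_iX_{i,n}\;,\qquad
 U_n^\epsilon=\sum_i\bigl(X_{i,n}\1{\{\norm{X_{i,n}}\le\epsilon\}}
 -\esp[X_{i,n}\1{\{\norm{X_{i,n}}\le\epsilon\}}]\bigr)\;.
\]
\citet[Theorem~1.1]{RS} take $X_{i,n}=X_i/a_n$, $i\le n$, where the $X_i$ are
i.i.d.\ and satisfy \eqref{eq:rv} with $1<\alpha<2$. They prove that
$S_n-\esp[S_n]$ converges to an $\alpha$-stable process under two further
assumptions:
\begin{enumerate}[label={\rm(A-\roman*)}]
\item\label{A1} $\nu(\Delta w(t)\ne0)=0$ for all $t\in I$;
\item\label{A2} $\lim_{\epsilon\to0}\limsup_{n\to\infty}\pr(\norm{U_n^\epsilon}>\eta)=0$ for all $\eta>0$.
\end{enumerate}
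They also treat arrays with the same limits. \citet{BS} obtain a version for the
partial sum process under similar assumptions. Both papers give sufficient
conditions and separate large from small summands as in \citet{Res}.

In a separable Banach space, the general central limit problem was solved by
\citet{AAG}. Their theory does not apply to $\D$, where addition is discontinuous.
It yields in particular no way of handling the positions of the jumps. The results
that we know of in $\D$ restrict either the limit or the summands. \citet{Hahn}
studies Gaussian limits, including those with fixed jumps, and \citet{Blo} stable
limits of stochastically continuous processes. \citet[Chapter~VII]{JS} give a
complete theory for independent increments, and \citet{BR} treat random series.
Sufficient conditions for convergence in the uniform norm are due to \citet{AGZ}
and \citet{Arc}.

We restrict neither the limit nor the summands. Put $h(x)=x/(1\vee\norm x)$. The
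characteristics of the $n$-th row are the measure
$\mu_n=\sum_i\pr(X_{i,n}\in\cdot)$ on $\D\setminus\{0\}$ and the functions
\[
 c_n(t)=\sum_i\esp[h(X_{i,n})(t)]\;,\qquad
 C_n(s,t)=\sum_i\cov\bigl(h(X_{i,n})(s),h(X_{i,n})(t)\bigr)\;.
\]
The \emph{number of $\eta$-oscillations} $N(x,\eta)$ of $x\in\D$ is the largest $k$
for which there are points $s_1<t_1\le s_2<t_2\le\dots\le s_k<t_k$ with
$|x(t_j)-x(s_j)|>\eta$ for all $j$. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $\{X_{i,n}\}$ be an infinitesimal array and let $b_n\in\D$. Then $S_n-b_n$
converges weakly in $(\D,J_1)$ if and only if the following three conditions hold.
\begin{enumerate}[label={\rm(C-\roman*)}]
\item\label{C1} $\mu_n\to\mu$ for some measure $\mu$.
\item\label{C2} There are $\lambda_n\in\Lambda$, with $\norm{\lambda_n-\id}\to0$,
such that $(c_n-b_n)\circ\lambda_n$ and $C_n(\lambda_n(\cdot),\lambda_n(\cdot))$
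converge uniformly on $I$ and $I^2$, to limits $b$ and $C$.
\item\label{C3} For every $\eta>0$, the sequence $N(S_n-b_n,\eta)$ is bounded in probability.
\end{enumerate}
The limit $Z$ satisfies, for every linear form $f(x)=\sum_{j=1}^kz_jx(t_j)$,
\begin{equation}\label{eq:LK}
 \log\esp[\rme^{\rmi f(Z)}]=\rmi f(b)-\frac12\sum_{j,l}z_jz_l\Gamma(t_j,t_l)
 +\int\bigl(\rme^{\rmi f(x)}-1-\rmi f(h(x))\bigr)\,\mu(\rmd x)\;,
\end{equation}
where $\Gamma(s,t)=C(s,t)-\int h(x)(s)h(x)(t)\,\mu(\rmd x)$. If $Z$ has no fixed
jump in $(0,1)$, one can take $\lambda_n=\id$.
\end{theorem}

\begin{remark}\label{rem:sym}
Unlike \ref{A2}, Condition \ref{C3} involves no truncation and does not require
anything to be small. Together with a bound on the supremum norm, it is the
tightness criterion for the $S$ topology of \citet{Jak}, which is much weaker than
$J_1$. The proof shows that \ref{C3} can be replaced by
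\begin{itemize}
\item[(C-iii$'$)] for every $\eta>0$, the sequence $N(S_n-S_n',\eta)$ is bounded in
probability,
\end{itemize}
where $S_n'$ is an independent copy of $S_n$. The time changes cannot be avoided:
take $X_{i,n}=n^{-1/2}\zeta_i\1{[1/2+1/n,1]}$, $i\le n$. Here and below, $\zeta_i$
denotes independent fair signs.
\end{remark}

\begin{remark}
The proof is unchanged if $I$ is a disjoint union of $\ell$ compact intervals. This
covers $\D^\ell$ with the product topology, the setting of the array theorem of
\citet{RS}, with one time change for each coordinate.
\end{remark}

For an i.i.d.\ sequence and a non-Gaussian limit, the time changes and the
covariances disappear from the statement.

\begin{theorem}\label{thm:iid}
Let $X,X_1,X_2,\dots$ be i.i.d.\ in $\D$, let $0<\alpha<2$, and let $a_n$ be regularly
varying with index $1/\alpha$. Put $X_{i,n}=X_i/a_n$, $i\le n$. There are $b_n\in\D$
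such that $S_n-b_n$ converges weakly to a non-deterministic limit if and only if
\begin{enumerate}[label={\rm(R-\roman*)}]
\item\label{R1} $n\,\pr(X/a_n\in\cdot)\to\mu$ for some $\mu\ne0$;
\item\label{R2} $n\,\pr(|\Delta X(t)|>a_n)\to\mu(|\Delta x(t)|>1)$ for all $t\in I$;
\item\label{R3} for every $\eta>0$, the sequence $N(S_n-c_n,\eta)$ is bounded in probability.
\end{enumerate}
One can then take $b_n=c_n$. Under \ref{R1} and \ref{R2}, Condition \ref{R3} is
equivalent to \ref{A2}, and if $\alpha>1$, $\esp[S_n]$ can replace $c_n$ both as a
centering and in \ref{R3}.
\end{theorem}

Condition \ref{R1} is \eqref{eq:rv}, up to a constant factor in $a_n$. Under \ref{R1},
Condition \ref{R2} is automatic at each $t$ where its right-hand side vanishes, so
it follows from \ref{A1}. Thus Theorem~\ref{thm:iid} contains Theorem~1.1 of
\citet{RS}. It shows that regular variation and \ref{A2} are necessary, and that
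\ref{A1} is not.

\begin{example}
Let $\pr(R>r)=r^{-\alpha}$, $r\ge1$, and $a_n=n^{1/\alpha}$. The processes
$R\1{[1/2,1]}$ and $R\1{[1/2+1/(4R),1]}$ satisfy \eqref{eq:rv} with the same spectral
measure. The centered sums converge for the first one. The second one violates
\ref{R2} at $t=1/2$. Hence the spectral measure alone does not decide the matter
when it has fixed jumps.
\end{example}

Like its counterpart in Banach spaces, Condition \ref{C3} bears on the sums and not
on the individual summands. It cannot be omitted in general. Our last theorem says
exactly which bounds on the oscillations of the summands make it superfluous.

\begin{theorem}\label{thm:test}
Let $1<\alpha\le2$ and let $H:(0,1]\to[1,\infty)$ be nonincreasing. Consider the
infinitesimal arrays for which there are random variables $R_{i,n}$, the pairs
$(X_{i,n},R_{i,n})$ being independent within each row, such that
\[
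 \norm{X_{i,n}}\le R_{i,n}\;,\qquad N(X_{i,n},uR_{i,n})\le\rme^{H(u)}\quad(0<u\le1)\;,
\]
and
\[
 \sup_n\sup_{0<r\le1}r^\alpha\sum_i\pr(R_{i,n}>r)<\infty\ \text{ if }\alpha<2\;,\qquad
 \sup_n\sum_i\esp[R_{i,n}^2\wedge1]<\infty\ \text{ if }\alpha=2\;.
\]
Conditions \ref{C1} and \ref{C2} imply \ref{C3} for all these arrays if and only if
\begin{equation}\label{eq:test}
 \int_0^1H(u)^{1-1/\alpha}\,\rmd u<\infty\;.
\end{equation}
\end{theorem}

The exponent $1-1/\alpha$ is the one in the entropy conditions of \citet{MP} for
continuous stable processes, and the sufficiency of \eqref{eq:test} is proved by
chaining, as in that paper and in \citet{Arc}. Here, however, no metric on $I$ is
prescribed, and the oscillations may be located anywhere. When \eqref{eq:test} fails
and $\alpha<2$, our counterexample is i.i.d.\ and satisfies \ref{R1} and \ref{R2}.

Section~\ref{sec:proofs} contains the proofs. They rest on two facts. The fixed
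jumps of the limit can only be approached along deterministic times
(Proposition~\ref{prop:rigid}). A sum of small summands with few oscillations and
small variances is uniformly small (Proposition~\ref{prop:key}).
Section~\ref{sec:appl} gives applications, among them the regular variation of the
stable limit, which was conjectured by \citet{RS}.

\section{Auxiliary results in $\D$ and proofs of the main results}
\label{sec:proofs}

It is enough to prove Theorem~\ref{thm:main} with $b_n=0$. Indeed, append to the
$n$-th row $k_n$ terms equal to $-b_n/k_n$, where $\norm{b_n}/k_n\le1/n$. This
replaces $S_n$ and $c_n$ by $S_n-b_n$ and $c_n-b_n$. It leaves $C_n$ and
$U_n^\epsilon$ unchanged, and it changes $\mu_n$ only on $\{\norm x\le1/n\}$.

We use the finite dimensional theory in the following form
\citep[Theorem~VII.2.35]{JS}. Let $g(y)=y/(1\vee|y|)$ on $\mathbb R^k$, where
$|\cdot|$ is the maximum norm.
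\begin{itemize}
\item[(F)] If the row sums of an infinitesimal array $\{\chi_{i,n}\}$ in
$\mathbb R^k$ converge weakly, then the limit is infinitely divisible. If
$(\beta,\Sigma,\rho)$ is its L\'evy--Khinchin triplet relative to $g$, then
$\sum_i\esp[g(\chi_{i,n})]\to\beta$,
$\sum_i\cov(g(\chi_{i,n}))\to\Sigma+\int g\otimes g\,\rmd\rho$, and
$\sum_i\esp[\varphi(\chi_{i,n})]\to\int\varphi\,\rmd\rho$ for all bounded continuous
$\varphi$ vanishing near $0$.
\end{itemize}

\subsection{Pinned sequences}

Let $\osc(x;J)=\sup_{s,t\in J\cap I}|x(t)-x(s)|$. The \emph{cells} of a partition
$\pi=\{0=t_0<\dots<t_k=1\}$ are the intervals $[t_{j-1},t_j)$ and the set $\{1\}$.
We use the seminorms
\[
 w_\pi(x)=\max_{J\text{ cell of }\pi}\osc(x;J)\;,\qquad
 o_{t,\delta}(x)=\osc(x;[t-\delta,t))\vee\osc(x;[t,t+\delta))\;.
\]
Let $w''(x,\delta)$ be the supremum of $|x(t)-x(s)|\wedge|x(u)-x(t)|$ over
$s\le t\le u\le s+\delta$. Let $w''_\pi(x,\delta)$ be the same supremum with $s,t,u$
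in one cell. The following inequalities are elementary:
\begin{align}
 w''(x,\delta)&\le w''_\pi(x,\delta)\vee\max_jo_{t_j,\delta}(x)\;,\label{eq:wpi}\\
 \osc(x;[s,u))&\le2|x(u-)-x(s)|+2w''(x,u-s)\;,\label{eq:osc}\\
 N(x+y,\eta+\eta')&\le N(x,\eta)+N(y,\eta')\;.\label{eq:sub}
\end{align}
If $w_\pi(x)\le\eta$, then $N(x,\eta)$ is at most the number of cells. In particular,
$N(\cdot,\eta)$ is bounded on compact sets. Define $\tau_0=0$ and
$\tau_{j+1}=\inf\{t>\tau_j:|x(t)-x(\tau_j)|>2\eta\}$, with $\inf\emptyset=\infty$.
Let $T(x,\eta)$ be the set of finite $\tau_j$ with $j\ge1$. By right continuity,
\begin{equation}\label{eq:greedy}
 \#T(x,\eta)\le N(x,\eta)\;,\qquad |x(t)-x(\tau_j)|\le2\eta\ \text{ for }\tau_j\le t<\tau_{j+1}\;.
\end{equation}

We say that a sequence $(Z_n)$ of random elements of $\D$ is \emph{pinned at $t$} if
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\pr(o_{t,\delta}(Z_n)>\eta)=0\quad\text{for all }\eta>0\;,
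\]
and \emph{pinned} if this holds for all $t\in I$. The same definition applies to a
sequence of measures. A pinned sequence satisfies
\begin{equation}\label{eq:cells}
 \inf_\pi\limsup_{n\to\infty}\max_{J\text{ cell of }\pi}\pr(\osc(Z_n;J)>\eta)=0
 \quad\text{for all }\eta>0\;.
\end{equation}
To see this, cover $I$ by finitely many suitable intervals $(t-\delta,t+\delta)$, and
let $\pi$ contain their centers and endpoints. Each cell then lies in one of the sets
$[t-\delta,t)$ or $[t,t+\delta)$. By \citet[Theorem~15.3]{Bil}, a pinned sequence is
tight if and only if $\norm{Z_n}$ is bounded in probability and
$\lim_{\delta\to0}\limsup_n\pr(w''(Z_n,\delta)>\eta)=0$ for all $\eta>0$.

\begin{lemma}\label{lem:pin}
Let $Z_n\Rightarrow Z$ in $\D$. Then $(Z_n)$ is pinned at $t$ if and only if
$|\Delta Z_n(t)|\Rightarrow|\Delta Z(t)|$. This holds if $t\in\{0,1\}$ or if $Z$ has
no fixed jump at $t$. If $(Z_n)$ is pinned, then
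$(Z_n,Z_n(t_1),\dots,Z_n(t_k))\Rightarrow(Z,Z(t_1),\dots,Z(t_k))$ for all
$t_1,\dots,t_k\in I$.
\end{lemma}

\begin{proof}
Let $\norm{x_n-x\circ\lambda_n}\to0$ with $\norm{\lambda_n-\id}\to0$. Put
$d_n=|\Delta x(t)|\1{\{\lambda_n(t)\ne t\}}$. Considering separately the cases
$\lambda_n(t)=t$ and $\lambda_n(t)\ne t$, we get, for each $\delta>0$,
\begin{equation}\label{eq:dn}
 |\Delta x_n(t)|=|\Delta x(t)|-d_n+o(1)\;,\qquad
 d_n-o(1)\le o_{t,\delta}(x_n)\le d_n+2o_{t,2\delta}(x)+o(1)\;.
\end{equation}
By Skorohod's representation, we may assume that $Z_n\to Z$ almost surely. By
\eqref{eq:dn}, the sequence is pinned at $t$ if and only if
$|\Delta Z_n(t)|\to|\Delta Z(t)|$ in probability. Since
$\limsup_n|\Delta Z_n(t)|\le|\Delta Z(t)|$ almost surely, this is equivalent to
convergence in law, as one sees by taking expectations of the arctangents. The second
claim holds because $d_n=0$ in those cases. Finally, for $t<1$, choose
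$s\in(t,t+\delta)\cap I$ at which $Z$ has no fixed jump. Then
$|Z_n(t)-Z(t)|\le o_{t,\delta}(Z_n)+|Z_n(s)-Z(s)|+o_{t,\delta}(Z)$. So
$Z_n(t)\to Z(t)$ in probability if the sequence is pinned. At $t=1$ this is automatic.
\end{proof}

By \eqref{eq:dn}, the sets $\{|\Delta x(t)|\ge r\}$ are closed. When $\mu_n\to\mu$, we
apply Lemma~\ref{lem:pin} to the normalized restrictions of these measures to
$\{\norm x>\epsilon\}$, where $\mu(\norm x=\epsilon)=0$. These restrictions converge
weakly, unless their masses tend to zero, in which case there is nothing to prove.

The next lemma replaces the continuity of addition at pairs of functions without
common jumps \citep{Whi}.

\begin{lemma}\label{lem:sum}
A sequence $(Z_n)$ is tight and pinned in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Z_n=B_n+V_n$, where $B_n$ and $V_n$ are independent and both sequences are
tight and pinned.
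\item For every $\eta>0$ there are a partition $\pi$ and a decomposition
$Z_n=B_n+V_n$ such that $(B_n)$ is tight and pinned, $\norm{V_n}$ is bounded in
probability, and $\limsup_n\pr(w_\pi(V_n)>\eta)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $(Z_n)$ is pinned and $\norm{Z_n}$ is bounded in probability. Fix
$\eta,\gamma>0$. Choose $M\geq1$ such that $\pr(N(B_n,\eta)>M)\le\gamma$ for all $n$.
By \eqref{eq:cells}, choose $\pi$ such that $\pr(\osc(V_n;J)>\eta)\le\gamma/M$ for all
cells $J$ and all large $n$. At most $N(B_n,\eta)$ cells satisfy $\osc(B_n;J)>\eta$.
By independence, with probability at least $1-2\gamma$, on each cell one of $B_n$ and
$V_n$ oscillates by at most $\eta$. Then
$w''_\pi(Z_n,\delta)\le w''(B_n,\delta)+w''(V_n,\delta)+\eta$, and \eqref{eq:wpi}
gives tightness.

(b) For each $t$ and all small $\delta$,
$o_{t,\delta}(Z_n)\le o_{t,\delta}(B_n)+w_\pi(V_n)$. Moreover
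$w''_\pi(Z_n,\delta)\le w''(B_n,\delta)+w_\pi(V_n)$. Use \eqref{eq:wpi} and let
$\eta\to0$.
\end{proof}

\subsection{Fixed jumps and deterministic time changes}

\begin{proposition}\label{prop:rigid}
If $S_n\Rightarrow Z$ in $\D$, then there are $\lambda_n\in\Lambda$, with
$\norm{\lambda_n-\id}\to0$, such that $(S_n\circ\lambda_n)$ is pinned.
\end{proposition}

\begin{proof}
We first observe that an infinitely divisible law on $\mathbb R^2$ which is carried by
the union of the two axes is carried by one of them. Let $A$ be the support of a
convolution square root. Then $A+A$ lies in the union of the axes. If $A$ were not
contained in one axis, it would contain points $y,z$ with $y_1\ne0$ and $z_2\ne0$.
Considering $2y$ and $2z$ gives $y_2=z_1=0$. But then $y+z$ lies on neither axis.

Let $Z_n$ have the law of $S_n$, with $Z_n\to Z$ almost surely. For random variables,
put $d(\xi,\xi')=\esp[|\xi-\xi'|\wedge1]$. Let $t\in(0,1)$ be a fixed jump of $Z$, so
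that $d(Z(t-),Z(t))>0$. Since the fixed jumps are countable, a diagonal argument gives
$\delta_n\to0$ such that $Z_n(t-\delta_n)\to Z(t-)$ and $Z_n(t+\delta_n)\to Z(t)$ in
probability. For any deterministic $s_n\in[t-\delta_n,t+\delta_n]$, consider the vectors
\[
 \bigl(Z_n(s_n)-Z_n(t-\delta_n),\;Z_n(t+\delta_n)-Z_n(s_n)\bigr)\;.
\]
They are tight, and by (F) their limit laws are infinitely divisible. These laws are
carried by the axes, since $w''(Z_n,2\delta_n)\to0$ in probability. Hence every
subsequence has a further subsequence along which one of the two coordinates tends to
zero in probability. As the $s_n$ are arbitrary,
\[
 \kappa_n:=\sup_{|s-t|\le\delta_n}d(Z_n(s),Z(t-))\wedge d(Z_n(s),Z(t))\to0\;.
\]
For large $n$, the inequality $d(Z_n(s),Z(t))\le\kappa_n$ thus holds at
$s=t+\delta_n$ and fails at $s=t-\delta_n$. By right continuity, there is a smallest
$s\in(t-\delta_n,t+\delta_n]$ at which it holds; call it $t_n$. We have
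$d(Z_n(s),Z(t-))\le\kappa_n$ on $[t-\delta_n,t_n)$, and therefore
$d(Z_n(t_n-),Z(t-))\le\kappa_n$. Consequently $\Delta Z_n(t_n)\to\Delta Z(t)$ in
probability.

Enumerate the fixed jumps in $(0,1)$ as $t^1,t^2,\dots$, and let $t_n^j\to t^j$ be the
points just constructed. If $k_n\to\infty$ slowly enough, the piecewise linear map with
$\lambda_n(0)=0$, $\lambda_n(1)=1$ and $\lambda_n(t^j)=t^j_n$ for $j\le k_n$ belongs
to $\Lambda$, and $\norm{\lambda_n-\id}\to0$. Then $Z_n\circ\lambda_n\Rightarrow Z$,
and this sequence is pinned by Lemma~\ref{lem:pin}.
\end{proof}

\subsection{Large summands and identification of the limit}

For $0<\epsilon\le1$ we have
\begin{equation}\label{eq:dec}
 S_n-c_n=U_n^\epsilon+B_n^\epsilon-e_n^\epsilon\;,\qquad
 B_n^\epsilon=\sum_iX_{i,n}\1{\{\norm{X_{i,n}}>\epsilon\}}\;,\quad
 e_n^\epsilon=\int_{\norm x>\epsilon}h(x)\,\mu_n(\rmd x)\;.
\end{equation}

\begin{lemma}\label{lem:big}
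Assume that $\mu_n\to\mu$, that $(\mu_n)$ is pinned, and that $\mu(\norm x=\epsilon)=0$.
Then $(B_n^\epsilon)$ is tight and pinned, and
\begin{equation}\label{eq:equi}
 \inf_\pi\limsup_{n\to\infty}\max_{J\text{ cell of }\pi}
 \int_{\norm x>\epsilon}\bigl(\osc(x;J)\wedge2\bigr)\,\mu_n(\rmd x)=0\;.
\end{equation}
In particular, $\inf_\pi\limsup_nw_\pi(e_n^\epsilon)=0$.
\end{lemma}

\begin{proof}
Consider the compound Poisson law whose intensity is the restriction of $\mu_n$ to
$\{\norm x>\epsilon\}$. By Le Cam's inequality, its total variation distance to the law
of $B_n^\epsilon$ is at most $\sum_i\pr(\norm{X_{i,n}}>\epsilon)^2$, which tends to
zero. The number of terms in the compound Poisson sum is bounded in probability. If
$\mu(\norm x>\epsilon)=0$, it tends to zero. Otherwise the laws of the terms are tight
and pinned, and Lemma~\ref{lem:sum}(a) applies to each fixed number of terms. The
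integral in \eqref{eq:equi} is at most
$r\mu_n(\norm x>\epsilon)+2\mu_n(\osc(x;J)>r)$ for any $r>0$. So \eqref{eq:equi}
follows from \eqref{eq:cells}.
\end{proof}

\begin{lemma}\label{lem:ident}
Assume that $\mu_n\to\mu$, that $(\mu_n)$ is pinned, and that all finite dimensional
distributions of $S_n$ converge to those of $Z$. Then $c_n$ and $C_n$ converge
pointwise, and \eqref{eq:LK} holds with their limits as $b$ and $C$. The law of $Z$
determines $\mu$.
\end{lemma}

\begin{proof}
Let $F(x)=(x(t_1),\dots,x(t_k))$. By Lemma~\ref{lem:pin},
\begin{equation}\label{eq:joint}
 \int\varphi(x,F(x))\,\mu_n(\rmd x)\to\int\varphi(x,F(x))\,\mu(\rmd x)
\end{equation}
whenever $\varphi$ is bounded and continuous and $\varphi(x,F(x))$ vanishes for small
$\norm x$. By (F), the L\'evy measure of $F(Z)$ is therefore the image of $\mu$ under
$F$, restricted to $\mathbb R^k\setminus\{0\}$. These images determine the finite
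measure obtained by restricting $\mu$ to $\{|x(t)|>r\}$, $r>0$. Countably many such
sets cover $\D\setminus\{0\}$, so they determine $\mu$.

Put $G_1=F\circ h$ and $G_2=g\circ F$. These are bounded continuous functions of
$(\norm x,F(x))$, and they agree on $\{\norm x\le1\}$. By \eqref{eq:joint},
\begin{align*}
 \sum_i\esp[G_1(X_{i,n})-G_2(X_{i,n})]&\to\int(G_1-G_2)\,\rmd\mu\;,\\
 \sum_i\bigl\{\cov(G_1(X_{i,n}))-\cov(G_2(X_{i,n}))\bigr\}
 &\to\int(G_1\otimes G_1-G_2\otimes G_2)\,\rmd\mu\;.
\end{align*}
In the second line, the products of the means contribute
$O\bigl(\max_i\esp[\norm{X_{i,n}}\wedge1]\,\mu_n(\norm x>1)\bigr)$, which tends to zero.
By (F), $c_n$ and $C_n$ converge pointwise. Substituting these relations into the
L\'evy--Khinchin formula of $F(Z)$ gives \eqref{eq:LK}.
\end{proof}

\subsection{An inequality for small summands}

The following proposition turns a bound on the number of oscillations into a bound on
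their size.

\begin{proposition}\label{prop:key}
Let $Y=\sum_i\xi_i$ be a finite sum of independent symmetric random elements of $\D$
with $\norm{\xi_i}\le\epsilon$. Let $\eta>0$, $M\ge1$, and let $\pi$ be a partition.
Assume that
\[
 \pr(N(Y,\eta)>M)\le\frac1{20}\;,\qquad
 \esp[(Y(t)-Y(s))^2]\le\frac{\eta^2}{20M}\ \text{ whenever $s,t$ are in the same cell.}
\]
Then $\esp[w_\pi(Y)]\le2000(\eta+\epsilon)$.
\end{proposition}

\begin{proof}
For $x\in\D$, put $x^\circ(t)=x(t)-x(t_j)$, where $t_j$ is the left endpoint of the cell
containing $t$. Define
\[
 \m=\esp[\norm{Y^\circ}]\;,\qquad\sigma^2=\sup_t\esp[Y^\circ(t)^2]\le\frac{\eta^2}{20M}\;,\qquad
 Q=\sup_t\sum_i\xi_i^\circ(t)^2\;.
\]
Since $w_\pi(Y)\le2\norm{Y^\circ}$, it suffices to derive a contradiction from
$\m>1000(\eta+\epsilon)$. Let $\theta_i$ be independent Bernoulli$(1/2)$ variables,
independent of the $\xi_i$. Split the sum into $Y_1=\sum_i\theta_i\xi_i$ and
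$Y_2=Y-Y_1$. We bound from below and from above the probability of the event
\[
 E=\bigl\{|Y_1^\circ(t)|\wedge|Y_2^\circ(t)|>5\eta\text{ for some }t\bigr\}\;.
\]

\emph{Lower bound.} The map $y\mapsto y^2$ is $4\epsilon$-Lipschitz on
$[-2\epsilon,2\epsilon]$. Symmetrization and the contraction principle
\citep[Lemma~6.3 and Theorem~4.12]{LT} give $\esp[Q]\le\sigma^2+16\epsilon\m$. The
Efron--Stein inequality gives $\var(\norm{Y^\circ})\le\esp[Q]+\sigma^2$
\citep[Theorem~11.1]{BLM}. On the event $\{\norm{Y^\circ}>\m/2\}$, let $t^*$ be the first
point, in a fixed enumeration of the rationals of $I$, with $|Y^\circ(t^*)|>\m/2$. Given
the $\xi_i$, the difference
$Y_1^\circ(t^*)-Y_2^\circ(t^*)=\sum_i(2\theta_i-1)\xi_i^\circ(t^*)$ has second moment at
most $Q$. If this difference is at most $\m/4$ in absolute value, then both
$|Y_1^\circ(t^*)|$ and $|Y_2^\circ(t^*)|$ exceed $\m/8>5\eta$. By Chebyshev's inequality,
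\[
 1-\pr(E)\le\frac{4(\esp[Q]+\sigma^2)}{\m^2}+\frac{16\esp[Q]}{\m^2}
 \le\frac{20(2\sigma^2+16\epsilon\m)}{\m^2}<\frac12\;.
\]

\emph{Upper bound.} By symmetry, $Y_1-Y_2$ has the law of $Y$. Apply \eqref{eq:sub} to
$2Y_1$ and $2Y_2$, which are the sum and the difference of $Y$ and $Y_1-Y_2$. This shows
that, outside an event of probability at most $1/10$, both $N(Y_1,\eta)$ and
$N(Y_2,\eta)$ are at most $2M$.

Suppose that $E$ occurs at a point $t$, in the cell with left endpoint $t_j$. Let $\tau$
be the largest point of $T(Y_1,\eta)\cup T(Y_2,\eta)\cup\{t_j\}$ not exceeding $t$. Then
$\tau$ is in the cell of $t$. By \eqref{eq:greedy}, $|Y_l(t)-Y_l(\tau)|\le4\eta$ for
$l=1,2$, so that $|Y_1^\circ(\tau)|\wedge|Y_2^\circ(\tau)|>\eta$. In particular
$\tau\ne t_j$. Hence either $|Y_2^\circ|>\eta$ at a point of $T(Y_1,\eta)$, or
$|Y_1^\circ|>\eta$ at a point of $T(Y_2,\eta)$. Given the $\theta_i$, the processes $Y_1$
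and $Y_2$ are independent, and $Y_l^\circ(s)$ has second moment at most $\sigma^2$ for
every $s$. By \eqref{eq:greedy} and Chebyshev's inequality,
\[
 \pr(E)\le\frac1{10}+2\cdot2M\,\frac{\sigma^2}{\eta^2}\le\frac3{10}\;.
\]
This contradicts the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat the two implications without time change. Put
\[
 \sigma_n(s,t)^2=C_n(s,s)-2C_n(s,t)+C_n(t,t)=\sum_i\var\bigl(h(X_{i,n})(t)-h(X_{i,n})(s)\bigr)\;,
\]
and write $s\sim_\pi t$ if $s$ and $t$ are in the same cell of $\pi$.

\begin{proposition}\label{prop:suff}
Assume \ref{C1} and {\rm(C-iii$'$)}, and that $c_n$ and $C_n$ converge uniformly. Then
$S_n$ converges weakly to a limit satisfying \eqref{eq:LK}. Moreover, for every $\eta>0$
there is a partition $\pi$ such that
\begin{equation}\label{eq:small}
 \limsup_{n\to\infty}\esp[w_\pi(U_n^\epsilon)]\le4000(\eta+\epsilon)\quad\text{for all }\epsilon\in(0,1]\;.
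\end{equation}
\end{proposition}

\begin{proof}
For fixed $n$, the map $t\mapsto\sum_ih(X_{i,n})(t)$ is c\`adl\`ag in $L^2$, by bounded
convergence. The uniform convergence of $C_n$ therefore gives
\begin{equation}\label{eq:sigma}
 \inf_\pi\limsup_{n\to\infty}\sup_{s\sim_\pi t}\sigma_n(s,t)=0\;.
\end{equation}

\emph{Step 1: $(\mu_n)$ is pinned.} Let $[s,u)\subset I$ be one of the intervals
$[t-\delta,t)$ and $[t,t+\delta)$. Let $f(x)=x(u-)-x(s)$, $\eta>0$ and $r\ge1$. If
$\norm x\le r$ and $|f(x)|>\eta$, then $|f(h(x))|>\eta/r$. For large $n$, all the means
$\esp[f(h(X_{i,n}))]$ are at most $\eta/(2r)$ in absolute value. By \eqref{eq:osc} and
Chebyshev's inequality,
\[
 \mu_n(\osc(x;[s,u))>4\eta)\le\mu_n(w''(x,\delta)>\eta)+\mu_n(\norm x>r)
 +\frac{4r^2}{\eta^2}\sup_{s\le v<u}\sigma_n(s,v)^2\;.
\]
Let $n\to\infty$, then $\delta\to0$, then $r\to\infty$. The first two terms vanish by
\ref{C1}, since $w''(x,\delta)>\eta$ implies $\norm x>\eta/2$. The third vanishes by
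\eqref{eq:sigma}, because $[s,u)$ lies in one cell of any given partition when $\delta$
is small.

\emph{Step 2: proof of \eqref{eq:small}.} Let $\{X'_{i,n}\}$ be an independent copy of
the array, and define
\[
 \xi_{i,n}=(X_{i,n}-X'_{i,n})\1{\{\norm{X_{i,n}}\vee\norm{X'_{i,n}}\le\epsilon\}}\;,\qquad
 Y_n=\sum_i\xi_{i,n}\;.
\]
The $\xi_{i,n}$ are independent, symmetric and bounded by $2\epsilon$. Since $h(x)=x$ for
$\norm x\le1$,
\[
 \esp[(Y_n(t)-Y_n(s))^2]\le2\sigma_n(s,t)^2\;,\qquad\esp[Y_n(t)^2]\le2C_n(t,t)\;.
\]
Exchanging $X_{i,n}$ and $X'_{i,n}$ whenever the indicator vanishes preserves the joint
law. So $2Y_n-(S_n-S_n')$ has the law of $S_n-S_n'$, and \eqref{eq:sub} gives
\[
 \pr(N(Y_n,\eta)>M)\le2\,\pr(N(S_n-S_n',\eta)>M/2)\;.
\]
By (C-iii$'$), we can choose $M\ge1$ so that the right-hand side is at most $1/20$ for all
$n$. By \eqref{eq:sigma}, we can then choose $\pi$ so that Proposition~\ref{prop:key}
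applies to $Y_n$ for large $n$. Neither choice depends on $\epsilon$. We obtain
$\esp[w_\pi(Y_n)]\le2000(\eta+2\epsilon)$.

Let $U_n'^{\,\epsilon}$ be defined from the copy. Then
\[
 \esp[\norm{U_n^\epsilon-U_n'^{\,\epsilon}-Y_n}]
 \le2\max_i\esp[\norm{X_{i,n}}\wedge1]\;\mu_n(\norm x>\epsilon)\to0\;.
\]
As $U_n'^{\,\epsilon}$ is centered, Jensen's inequality yields \eqref{eq:small}. It also
yields $\esp[|U_n^\epsilon(t)|]\le\sqrt{2C_n(t,t)}+o(1)$. Since
$\norm x\le w_\pi(x)+\max_j|x(t_j)|$, we conclude that
\begin{equation}\label{eq:bdd}
 \sup_n\esp[\norm{U_n^\epsilon}]<\infty\;.
\end{equation}

\emph{Step 3: convergence.} Take $\epsilon$ with $\mu(\norm x=\epsilon)=0$. By
\eqref{eq:dec}, $S_n=B_n^\epsilon+V_n$ with $V_n=c_n-e_n^\epsilon+U_n^\epsilon$. The
sequence $(B_n^\epsilon)$ is tight and pinned by Lemma~\ref{lem:big}, and
$\esp[\norm{V_n}]$ is bounded by \eqref{eq:bdd}. Moreover, $\limsup_n\esp[w_\pi(V_n)]$
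can be made arbitrarily small by choosing $\epsilon$ and then $\pi$. This follows from
\eqref{eq:small}, Lemma~\ref{lem:big} and the uniform convergence of $c_n$. By
Lemma~\ref{lem:sum}(b), $(S_n)$ is tight and pinned. By Lemmas~\ref{lem:pin}
and~\ref{lem:ident}, all its limit points satisfy \eqref{eq:LK}, so it converges.
\end{proof}

\begin{proposition}\label{prop:nec}
Assume that $S_n$ converges weakly and is pinned. Then \ref{C1} holds, $(\mu_n)$ is
pinned, and $c_n$ and $C_n$ converge uniformly.
\end{proposition}

\begin{proof}
We use the following observation. Let $A\subset\D\setminus\{0\}$ and $A'\subset\D$ be
Borel sets such that $\pr(x+S_n-X_{i,n}\in A')\ge1/2$ for all $x\in A$ and all $i$. Then
\begin{equation}\label{eq:single}
 \frac{\mu_n(A)}{1+\mu_n(A)}\le4\,\pr(S_n\in A')\;.
\end{equation}
Indeed, let $K=\sum_i\1{\{X_{i,n}\in A\}}$. By independence,
$\esp[K\1{\{S_n\in A'\}}]\ge\mu_n(A)/2$. Also $\esp[K^2]\le\mu_n(A)+\mu_n(A)^2$. The
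Cauchy--Schwarz inequality gives \eqref{eq:single}.

\emph{Step 1: proof of \ref{C1}.} Let $q$ be one of the seminorms $o_{t,\delta}$ and
$\norm\cdot$, and suppose that $\limsup_n\pr(q(S_n)>r/2)<1/2$. For large $n$,
infinitesimality gives $\pr(q(S_n-X_{i,n})\le r)\ge1/2$ for all $i$. Then
\eqref{eq:single} applies to $A=\{q>2r\}$ and $A'=\{q>r\}$. It follows that $(\mu_n)$ is
pinned and that $\lim_{r\to\infty}\limsup_n\mu_n(\norm x>r)=0$.

Next, fix $\eta>0$. By \eqref{eq:cells} and infinitesimality, there is $\pi$ such that
$\pr(\osc(S_n-X_{i,n};J)\le\eta)\ge1/2$ for all cells $J$, all $i$ and all large $n$.
Then \eqref{eq:single} applies to $A=\{w''_\pi(x,\delta)>2\eta\}$ and
$A'=\{w''(x,\delta)>\eta\}$. Together with \eqref{eq:wpi}, this gives
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\mu_n(w''(x,\delta)>2\eta)=0\;.
\]

Finally, fix $\epsilon>0$. For any partition $\pi$,
\[
 \mu_n(\norm x>\epsilon)\le\sum_J\mu_n(\osc(x;J)>\epsilon/2)+\sum_j\mu_n(|x(t_j)|>\epsilon/2)\;.
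\]
For a suitable $\pi$, the first sum is bounded in $n$, by \eqref{eq:cells} for $(\mu_n)$.
The second sum is bounded by (F), since $S_n(t_j)$ converges weakly by
Lemma~\ref{lem:pin}.

Thus the restrictions of $\mu_n$ to each set $\{\norm x>\epsilon\}$ have bounded mass and
are tight. By Prohorov's theorem and a diagonal argument, every subsequence of $(\mu_n)$
has a convergent subsequence. By Lemma~\ref{lem:ident} the limit is always the same. This
proves \ref{C1}, and the same lemma shows that $c_n$ and $C_n$ converge pointwise.

\emph{Step 2: uniform convergence.} Let $s_n,s_n'\to t$, these points being either all
smaller than $t$ or all at least $t$. Put $f_n(x)=x(s_n)-x(s_n')$. Since $(S_n)$ and
$(\mu_n)$ are pinned, $f_n(S_n)\to0$ in probability and $\mu_n(|f_n|>r)\to0$ for all
$r>0$. By (F),
\[
 \sum_i\esp[g(f_n(X_{i,n}))]\to0\;,\qquad\sum_i\var\bigl(g(f_n(X_{i,n}))\bigr)\to0\;.
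\]
The function $\psi_n=f_n\circ h-g\circ f_n$ vanishes on $\{\norm x\le1/2\}$ and satisfies
$|\psi_n|\le2(|f_n|\wedge2)$. Hence $\int(|\psi_n|+\psi_n^2)\,\rmd\mu_n\to0$, and so
$f_n(c_n)\to0$ and $\sigma_n(s_n,s_n')\to0$. This holds along every subsequence. The
covering argument used for \eqref{eq:cells} then gives
\[
 \inf_\pi\limsup_{n\to\infty}\sup_{s\sim_\pi t}\bigl\{|c_n(t)-c_n(s)|+\sigma_n(s,t)\bigr\}=0\;.
\]
Note that $C_n(t,t)^{1/2}\le C_n(s,s)^{1/2}+\sigma_n(s,t)$ and
$|C_n(s,u)-C_n(t,u)|\le\sigma_n(s,t)C_n(u,u)^{1/2}$. Combined with the convergence at the
points of $\pi$, these bounds show that $c_n$ and $C_n$ are uniformly Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b_n=0$. Composition with $\lambda\in\Lambda$ is linear, preserves $\norm\cdot$ and
$N(\cdot,\eta)$, and moves each function by at most $\norm{\lambda-\id}$ in Skorohod's
metric. Suppose that $\norm{\lambda_n-\id}\to0$ and replace $X_{i,n}$ by
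$X_{i,n}\circ\lambda_n$. This does not affect \ref{C1}, \ref{C3}, (C-iii$'$), the
convergence of $S_n$ or its limit, and it composes $c_n$ and $C_n$ with $\lambda_n$.

By \eqref{eq:sub}, \ref{C3} implies (C-iii$'$). So sufficiency and \eqref{eq:LK} follow
from Proposition~\ref{prop:suff}. Conversely, if $S_n$ converges, then \ref{C3} holds by
tightness, and \ref{C1} and \ref{C2} follow from Propositions~\ref{prop:rigid}
and~\ref{prop:nec}. If the limit has no fixed jump in $(0,1)$, then $(S_n)$ is already
pinned by Lemma~\ref{lem:pin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

Under \ref{R1}, the regular variation of $a_n$ implies that $\mu(rA)=r^{-\alpha}\mu(A)$
and that $\norm X$ has a regularly varying tail of index $\alpha$. In particular
$\mu(\norm x=r)=\mu(|\Delta x(t)|=r)=0$ for $r>0$. By Karamata's theorem,
\begin{equation}\label{eq:kar}
 \limsup_{n\to\infty}\int_{\norm x\le\epsilon}\norm x^2\,\rmd\mu_n=O(\epsilon^{2-\alpha})\;,\qquad
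 \limsup_{n\to\infty}\int_{\norm x>r}\norm x\,\rmd\mu_n=O(r^{1-\alpha})\ \text{ if }\alpha>1\;.
\end{equation}

\emph{Sufficiency.} Assume \ref{R1} and \ref{R2}. By the regular variation of $a_n$ and
monotonicity, $\mu_n(|\Delta x(t)|\ge r)\to\mu(|\Delta x(t)|\ge r)$ for all $r>0$. The set
$\{|\Delta x(t)|\ge r\}$ is the union of its intersections with $\{\norm x\ge\epsilon\}$
and $\{\norm x\le\epsilon\}$. These two sets are closed and overlap in a $\mu$-null set.
By the Portmanteau theorem, the measure of each of them converges. Lemma~\ref{lem:pin},
applied on $\{\norm x>\epsilon\}$ for every $\epsilon$, shows that $(\mu_n)$ is pinned.

Now write
\[
 C_n(s,t)=\int h(x)(s)h(x)(t)\,\mu_n(\rmd x)-n^{-1}c_n(s)c_n(t)\;.
\]
The part of the integral over $\{\norm x>\epsilon\}$ converges pointwise by
\eqref{eq:joint}, and then uniformly by \eqref{eq:equi}. The remaining part is controlled
by \eqref{eq:kar}. So is the last term, since
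\[
 n^{-1}\norm{c_n}^2\le2\int_{\norm x\le\epsilon}\norm x^2\,\rmd\mu_n+2n^{-1}\mu_n(\norm x>\epsilon)^2\;.
\]
Thus $C_n$ converges uniformly, and $\Gamma=0$. If \ref{R3} holds,
Theorem~\ref{thm:main} with $\lambda_n=\id$ shows that $S_n-c_n$ converges. The limit is
not deterministic because $\mu\ne0$. If $\alpha>1$, then
$\esp[S_n]-c_n=\int(x-h(x))\,\mu_n(\rmd x)$ converges uniformly, again by
\eqref{eq:joint}, \eqref{eq:equi} and \eqref{eq:kar}. So the two centerings are
interchangeable.

\emph{Equivalence of \ref{R3} and \ref{A2}.} Assume \ref{R1} and \ref{R2}. By
Lemma~\ref{lem:big}, $N(B_n^\epsilon-e_n^\epsilon,\eta)$ is bounded in probability. Also,
$N(U_n^\epsilon,\eta)=0$ when $\norm{U_n^\epsilon}\le\eta/2$. Hence \ref{A2} implies
\ref{R3}, by \eqref{eq:dec} and \eqref{eq:sub}. Conversely, \ref{R3} gives
\eqref{eq:small}, and \eqref{eq:kar} gives
$\limsup_n\var(U_n^\epsilon(t))=O(\epsilon^{2-\alpha})$. Therefore
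$\limsup_{\epsilon\to0}\limsup_n\esp[\norm{U_n^\epsilon}]\le4000\eta$ for every $\eta>0$,
which implies \ref{A2}.

\emph{Necessity.} Let $S_n-b_n\Rightarrow Z$, with $Z$ non-deterministic. By
Theorem~\ref{thm:main}, $\mu_n\to\mu$. There is a point $t$, equal to $1$ or not a fixed
jump, at which $Z(t)$ is nondegenerate. If $\mu=0$, then $Z(t)$ is Gaussian, and $X(t)$ is
attracted to it with norming $a_n$. This forces $a_n$ to be regularly varying with index
$1/2$, which is excluded. So \ref{R1} holds. By \ref{C2}, $N(c_n-b_n,\eta)$ is bounded, so
\ref{C3} gives \ref{R3}.

Fix $t$ and let $p=\mu(|\Delta x(t)|>1)$. If $p=0$, then \ref{R2} holds at $t$ because
$\{|\Delta x(t)|\ge1\}$ is closed. Suppose that $p>0$. By Propositions~\ref{prop:rigid}
and~\ref{prop:nec}, there are $\lambda_n\to\id$ such that the measures
$n\,\pr(X\circ\lambda_n/a_n\in\cdot)$ are pinned. With $t_n=\lambda_n(t)$,
Lemma~\ref{lem:pin} gives $n\,\pr(|\Delta X(t_n)|>a_n)\to p$. Since $a_{n+1}\sim a_n$,
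\[
 \liminf_{n\to\infty}n\,\pr(|\Delta X(t_{n+1})|>a_n/2)\ge p>0\;.
\]
Now $\Delta X(t_{n+1})$ is the jump of $X\circ\lambda_n$ at $\lambda_n^{-1}(t_{n+1})$, and
this point tends to $t$. If it differed from $t$ for infinitely many $n$, the last display
would contradict pinning at $t$. Hence $t_{n+1}=t_n$ for large $n$. As $t_n\to t$, we have
$t_n=t$ for large $n$, and \ref{R2} follows.\qed

\subsection{Proof of Theorem~\ref{thm:test}}

Put $\beta=1-1/\alpha$ and $H_k=H(2^{-k})$. By monotonicity, \eqref{eq:test} is equivalent
to $\sum_k2^{-k}H_k^\beta<\infty$. The letters $L$ and $c$ denote positive constants that
do not depend on $n$ or $k$.

\emph{Sufficiency.} Assume \eqref{eq:test}, \ref{C1} and \ref{C2}. By
Remark~\ref{rem:sym}, it suffices to prove (C-iii$'$). Since $S_n-S_n'$ has the law of
$\sum_i\zeta_i(X_{i,n}-X'_{i,n})$, it suffices to bound $N(\sum_i\zeta_iX_{i,n},\eta)$ in
probability for every $\eta$. The number of terms with $R_{i,n}>1$ has bounded
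expectation, and $\max_iN(X_{i,n},\eta)$ is bounded in probability for every $\eta$, by
\ref{C1}. By \eqref{eq:sub} we may discard these terms and assume that $R_{i,n}\le1$. In
both cases $\alpha<2$ and $\alpha=2$, $\sum_i\esp[R_{i,n}^2]$ is then bounded.

Let $X_{i,n}^{[k]}$ be the step function that agrees with $X_{i,n}$ at $0$ and at the
points of $T(X_{i,n},2^{-k}R_{i,n})$, and is constant in between. By \eqref{eq:greedy}, it
has at most $\rme^{H_k}$ jumps and is within $2^{1-k}R_{i,n}$ of $X_{i,n}$. So
$X_{i,n}^{[k]}-X_{i,n}^{[k-1]}$ has at most $2\rme^{H_k}$ jumps and norm at most
$6\cdot2^{-k}R_{i,n}$. Let $0<r\le1$. Use the triangle inequality for the terms with
$R_{i,n}>r$, and Lemma~\ref{lem:step}, conditionally on the array, for the others:
\[
 \esp\Bigl[\Bigl\|\sum_i\zeta_i(X_{i,n}^{[k]}-X_{i,n}^{[k-1]})\Bigr\|\Bigr]
 \le L2^{-k}\Bigl\{\sum_i\esp[R_{i,n}\1{\{R_{i,n}>r\}}]
 +\Bigl(H_k\sum_i\esp[R_{i,n}^2\1{\{R_{i,n}\le r\}}]\Bigr)^{1/2}\Bigr\}\;.
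\]
If $\alpha=2$, take $r=1$. If $\alpha<2$, the two sums are at most $Lr^{1-\alpha}$ and
$Lr^{2-\alpha}$, and we take $r=H_k^{-1/\alpha}$. In both cases the bound is
$L2^{-k}H_k^\beta$, which is summable. Hence
$\esp[\norm{\sum_i\zeta_i(X_{i,n}-X_{i,n}^{[k]})}]\to0$ as $k\to\infty$, uniformly in $n$.
For fixed $k$, the second part of Lemma~\ref{lem:step} shows that
$N(\sum_i\zeta_iX_{i,n}^{[k]},\eta)$ is bounded in probability. We conclude by
\eqref{eq:sub}.

\emph{Necessity.} Assume that \eqref{eq:test} fails. Put $l_0=0$,
$l_k=\lfloor H_k\rfloor$ and $p_k=l_k-l_{k-1}$ for $k\ge1$. Since $l_k\ge H_k/2$ and
$l_k^\beta\le\sum_{j\le k}p_j^\beta$, we have $\sum_k2^{-k}p_k^\beta=\infty$. Let
$\mathcal J_k$ be the partition of $I$ into $2^{l_k}$ intervals of equal length, all open
on the right except the last. With independent fair signs $\zeta_{k,J}$, define
\[
 W=\sum_{k\ge1}2^{-k-2}\sum_{J\in\mathcal J_k}\zeta_{k,J}\1J\;.
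\]
Then $\norm W\le1$, and $W$ oscillates by at most $2^{-k-1}$ on each $J\in\mathcal J_k$.
So $N(W,u)\le2^{l_k}\le\rme^{H(u)}$ for $2^{-k-1}<u\le2^{-k}$. Let $R=1$ if $\alpha=2$.
Otherwise let $R$ be independent of $W$, with $\pr(R>r)=r^{-\alpha}$ for $r\ge1$. Take
i.i.d.\ copies $(R_i,W_i)$ of $(R,W)$, and put $R_{i,n}=n^{-1/\alpha}R_i$,
$X_{i,n}=R_{i,n}W_i$ for $i\le n$, and $b_n=0$.

This array belongs to the class considered, and $c_n=0$ by symmetry. If $\alpha=2$, then
$\mu_n\to0$ and $C_n$ does not depend on $n$. If $\alpha<2$, then $\mu_n$ is the image of
$\alpha r^{-\alpha-1}\1{\{r\ge n^{-1/\alpha}\}}\rmd r\,\pr(W\in\rmd w)$ under
$(r,w)\mapsto rw$. In both cases \ref{C1} holds, and \ref{C2} holds with $\lambda_n=\id$.
Also $S_n=U_n^1+B_n^1$, and $\esp[\norm{B_n^1}]$ is bounded. If \ref{C3} held,
\eqref{eq:bdd} would give $\sup_n\esp[\norm{S_n}]<\infty$. We show that this is false.

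Let $G_{k,J}=\sum_iR_{i,n}\zeta^{(i)}_{k,J}$, where the $\zeta^{(i)}_{k,J}$ are the signs
defining $W_i$. Given the $R_i$, these variables are centered and i.i.d. We claim that, for
$1\le p\le n$, the maximum of $2^p$ of them has expectation at least $cp^\beta$. Split
$\{1,\dots,n\}$ into $p$ blocks, each of size at least $n/(2p)$, and split each variable
into $p$ block sums. Each block sum has absolute first moment at least $cp^{-1/\alpha}$.
For $\alpha=2$ this is Khinchin's inequality. For $\alpha<2$ it holds because this moment
is at least the expectation of the largest $R_{i,n}$ in the block. Give a fair sign to
block sums equal to zero. The signs of the block sums are then independent and fair, and
independent of the absolute values. With probability at least $1-1/\rme$, one of the $2^p$
variables has all its $p$ signs positive. Select the first such variable, or the first
variable if there is none. Each sign of the selected variable has mean at least
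$1-2/\rme>0$. This proves the claim.

Starting from $J_0=I$, choose for $k=1,\dots,k_0$ the interval $J_k\in\mathcal J_k$ which
maximizes $G_{k,J}$ among the $2^{p_k}$ intervals contained in $J_{k-1}$. Evaluate $S_n$ at
the left endpoint of $J_{k_0}$. Given the $R_i$, the levels are independent, so those beyond
$k_0$ contribute zero in expectation. We obtain
\[
 \esp[\norm{S_n}]\ge c\sum_{k\le k_0}2^{-k}p_k^\beta\qquad\text{for }n\ge l_{k_0}\;.
\]
Hence $\esp[\norm{S_n}]\to\infty$.\qed

\section{Applications}
\label{sec:appl}

To apply \citet[Theorem~1.1]{RS}, one has to prove that the sum of the small terms is
uniformly negligible. Theorem~\ref{thm:main} only asks for a bound on the number of
oscillations, and this is often available without computation. The necessity part has
consequences of its own, with which we begin.

\subsection{Stable processes}

\citet[Section~1]{RS} conjecture that their limit process is regularly varying with
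spectral measure $\nu$, and they prove it under moment conditions on the increments. No
such condition is needed.

\begin{corollary}
Let $1<\alpha<2$. Let $Z$ be a random element of $\D$ such that
\[
 \log\esp[\rme^{\rmi f(Z)}]=\int\bigl(\rme^{\rmi f(x)}-1-\rmi f(x)\bigr)\,\mu_\alpha(\rmd x)
\]
for all $f$ as in \eqref{eq:LK}. Then $Z$ satisfies \eqref{eq:rv} with $a_n=n^{1/\alpha}$.
\end{corollary}

\begin{proof}
If $Z_i$ are independent copies of $Z$, then $n^{-1/\alpha}\sum_{i\le n}Z_i$ has the law of
$Z$. By Theorem~\ref{thm:main}, $n\,\pr(n^{-1/\alpha}Z\in\cdot)$ converges to a measure
$\mu$. By \eqref{eq:LK} and the uniqueness of L\'evy measures, $\mu$ and $\mu_\alpha$ have
the same finite dimensional images away from the origin. As in the proof of
Lemma~\ref{lem:ident}, it follows that $\mu=\mu_\alpha$.
\end{proof}

\subsection{Martingales}

\begin{corollary}
Let $X$ be a c\`adl\`ag martingale on $I$ which satisfies \eqref{eq:rv} with $1<\alpha<2$,
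and let $X_i$ be independent copies of $X$. Then $a_n^{-1}\sum_{i\le n}(X_i-\esp[X])$
converges weakly in $\D$ if and only if \ref{R2} holds. In particular, it converges under
\ref{A1}.
\end{corollary}

\begin{proof}
The centered sum $M_n$ is a martingale. Splitting the summands according to whether
$\norm{X_i}\le a_n$ and using \eqref{eq:kar}, we get $\sup_n\esp[|M_n(1)|]<\infty$. Doob's
inequalities bound in probability $\norm{M_n}$ and the number of crossings of each interval.
If $\norm x\le r$, every $\eta$-oscillation of $x$ crosses one of the finitely many
intervals $[j\eta/2,(j+1)\eta/2]$ contained in $[-r,r]$. So $N(M_n,\eta)$ is bounded in
probability. Any limit is non-deterministic, by \eqref{eq:LK}, and Theorem~\ref{thm:iid}
applies.
\end{proof}

\subsection{Summands of finite $p$-variation}

For $1\le p<\infty$, let $v_p(x)=\sup(\sum_j|x(t_j)-x(t_{j-1})|^p)^{1/p}$, the supremum
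being over all partitions. Then $N(x,\eta)\le(v_p(x)/\eta)^p$.

\begin{corollary}
Assume that, for some $p<\infty$,
\[
 \sup_n\sum_i\esp\bigl[(\norm{X_{i,n}}+v_p(X_{i,n}))^2\wedge1\bigr]<\infty\;.
\]
Then $S_n-b_n$ converges weakly in $\D$ if and only if \ref{C1} and \ref{C2} hold. In the
i.i.d.\ case, if \eqref{eq:rv} holds with $0<\alpha<2$ and
$\pr(v_p(X)>r)=O(\pr(\norm X>r))$ as $r\to\infty$, then $S_n-c_n$ converges if and only if
\ref{R2} holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:test} with exponent $2$, $R_{i,n}=\norm{X_{i,n}}+v_p(X_{i,n})$ and
$H(u)=1+p\log(1/u)$. In the i.i.d.\ case, the moment assumption follows from
\eqref{eq:kar}. Moreover, the proof of Theorem~\ref{thm:iid} shows that \ref{R2} implies
\ref{C2} with $b_n=c_n$, and that \ref{R2} is necessary.
\end{proof}

In the invariance principle and in the renewal--reward example of \citet{RS}, each
coordinate of a summand has the form $z\1{[u,1]}$, so that $v_1\le\norm\cdot$. Hence no
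negligibility condition has to be checked in these examples. The same is true for all
regularly varying monotone processes of index $\alpha<2$ satisfying \ref{R2}, whatever the
dependence between their size and their shape.

\appendix
\section{A lemma on step functions}

\begin{lemma}\label{lem:step}
Let $x_1,\dots,x_m\in\D$ be step functions with at most $q\ge1$ jumps each and
$\norm{x_i}\le r_i$. Put $V^2=\sum_ir_i^2$ and $Y=\sum_i\zeta_ix_i$. There is a universal
constant $L$ such that $\esp[\norm Y]\le LV\sqrt{\log(1+q)}$ and, for all $\eta>0$ and
$0<u\le1$,
\[
 \pr\bigl(N(Y,\eta)>2+q/u^2\bigr)\le\frac{LV}\eta\int_0^u\sqrt{\log(2+q/v^2)}\,\rmd v\;.
\]
\end{lemma}

\begin{proof}
Put a mass $r_i^2$ at each jump point of $x_i$. The total mass is at most $qV^2$. Going from
left to right, place a partition point as soon as the mass met after the previous point
exceeds $u^2V^2$. This gives a partition $\pi_u$ with at most $2+q/u^2$ cells. If $s<t$ are
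in the same cell, then $(s,t]$ has mass at most $u^2V^2$, so that
\[
 d(s,t)^2:=\sum_i(x_i(t)-x_i(s))^2\le4u^2V^2\;.
\]
Hence $I$ contains at most $2+q/u^2$ points at mutual $d$-distance greater than $2uV$. The
process $Y$ is sub-Gaussian with respect to $d$. Dudley's entropy bound
\citep[Corollary~2.2.8]{VW} gives
\[
 \esp\Bigl[\sup_{d(s,t)\le2uV}|Y(t)-Y(s)|\Bigr]\le LV\int_0^u\sqrt{\log(2+q/v^2)}\,\rmd v\;.
\]
The first claim follows by taking $u=1$, since $d\le2V$ and $\esp[|Y(0)|]\le V$. The
supremum above is at least $w_{\pi_u}(Y)$, and $N(Y,\eta)\le2+q/u^2$ when
$w_{\pi_u}(Y)\le\eta$. So the second claim follows from Markov's inequality.
\end{proof}

\end{document}
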